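\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ti{\mathrm{i}}
\def\Li{\operatorname{Li}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title[An averaged form of Rademacher's conjecture]{An averaged form of Rademacher's conjecture,\\ with applications to Sylvester waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Rademacher conjectured that the partial fraction coefficients of $1/(q;q)_N$ converge to those in his expansion of $1/(q;q)_\infty$. They are now known to diverge exponentially. We prove that their Gaussian means do converge to Rademacher's values. At a primitive $k$-th root of unity, the means with centre $x$ and variance $\kappa x\log x$ converge if and only if $\kappa\geq 6k/\pi^2$. The same averaging turns each Sylvester wave into the corresponding term of the Hardy--Ramanujan--Rademacher series.
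\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The reciprocal of $(q;q)_N=(1-q)(1-q^2)\dotsm(1-q^N)$ is the generating function for the number $p_N(n)$ of partitions of $n$ into at most $N$ parts. It has a partial fraction decomposition
\begin{equation}\label{partial-fractions}
\frac 1{(q;q)_N}=\sum_{h,k}\sum_{\ell=1}^\infty\frac{C_{hk\ell}(N)}{(q-e^{2\pi\ti h/k})^\ell},\qquad N\geq 1,
\end{equation}
where $0\leq h<k$ are coprime and $C_{hk\ell}(N)=0$ for $\ell>N/k$. Rademacher \cite[\S 130]{rademacher} found an expansion of the same shape for $N=\infty$ and $|q|<1$. He started from his series for the number of unrestricted partitions, $p(n)=\sum_{k\geq 1}\sum_h R_{hk}(n)$, where
\begin{equation}\label{rademacher-term}
R_{hk}(n)=\frac{\pi^{5/2}\,\omega_{hk}\,\zeta^{-n}}{12\sqrt 3\,k^{5/2}}\sum_{r=0}^\infty\frac{1}{r!\,\Gamma(r+\frac 52)}\left(\frac{\pi^2}{6k^2}\Big(n-\frac 1{24}\Big)\right)^r.
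\end{equation}
Here and below, $\zeta=e^{2\pi\ti h/k}$ and $\omega_{hk}=e^{\pi\ti s(h,k)}$, with the Dedekind sum
$$s(h,k)=\sum_{j=1}^{k-1}\left(\frac jk-\frac 12\right)\left(\left\{\frac{hj}k\right\}-\frac 12\right).$$
If the iterated difference in \cite[Eq.\ (130.6)]{rademacher} is written out, Rademacher's coefficients become
\begin{equation}\label{rademacher-value}
C_{hk\ell}(\infty)=-\sum_{j=0}^{\ell-1}\binom{\ell-1}{j}(-\zeta)^{\ell-1-j}R_{hk}(-j-1).
\end{equation}
For instance, $C_{011}(\infty)=-\frac 6{25}-\frac{12\sqrt 3}{125\pi}$.

Rademacher conjectured that $C_{hk\ell}(N)\to C_{hk\ell}(\infty)$ \cite[p.\ 302]{rademacher}. Sills and Zeilberger \cite{sills-zeilberger} gave strong numerical evidence to the contrary, and the conjecture was disproved by Drmota and Gerhold \cite{drmota-gerhold} and, independently, by O'Sullivan \cite{os-asymptotics}. Later, O'Sullivan \cite{os-roots} found the complete asymptotic expansion of every coefficient. It oscillates with amplitude of order $|w_0|^{-N/k}N^{-\ell-1}$, where $w_0\approx 0.916-0.182\ti$ solves $\Li_2(w)=2\pi\ti\log w$.

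The numbers $C_{hk\ell}(\infty)$ do not appear in these expansions. O'Sullivan \cite[\S 6]{os-partial} suggested that a version of the conjecture might be true after averaging the coefficients or inserting convergence factors. Drmota and Gerhold end their paper with the problem of finding how the two partial fraction decompositions are related. To our knowledge, this has remained open. Ces\`aro means cannot give the answer, since a Ces\`aro summable sequence has polynomial growth.

We solve the problem by using the Gaussian means
\begin{equation}\label{mean}
M(x,\sigma)=\frac 1{\sigma\sqrt{2\pi}}\sum_{N=1}^\infty C_{hk\ell}(N)\,e^{-(N-x)^2/2\sigma^2},
\end{equation}
where $x$ is real and $\sigma>0$.

\begin{theorem}\label{main}
Fix $h$, $k$ and $\ell$.
\begin{enumerate}
\item[(a)] As $x\to\infty$,
\begin{equation}\label{main-limit}
M(x,\sigma)=C_{hk\ell}(\infty)+\mathcal O\left(\frac{\log x}{\sqrt x}\right),
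\end{equation}
uniformly in the range
\begin{equation}\label{range}
\frac{6k}{\pi^2}\,x\log x\leq\sigma^2\leq\frac{x^2}{\log x}.
\end{equation}
\item[(b)] Let $\sigma(x)$ be continuous and strictly increasing to infinity. If $\sigma(x)^2\leq\kappa x\log x$ for some $\kappa<6k/\pi^2$ and all large $x$, then $M(x,\sigma(x))$ is unbounded as $x\to\infty$.
\item[(c)] The series $G(w)=\sum_{N\geq 1}C_{hk\ell}(N)w^N$, which converges for small $w$, has an analytic continuation along the interval $0\leq w<1$, and
$$\lim_{w\to 1^-}(1-w)G(w)=C_{hk\ell}(\infty).$$
\end{enumerate}
\end{theorem}

Thus Rademacher's conjecture holds for all $h$, $k$ and $\ell$ under one positive summation method, for instance with $\sigma^2=x^{3/2}$. The constant $6k/\pi^2$ is sharp, and the critical case belongs to the convergent side. Part (b) also shows that the classical Gaussian means, whose variance is proportional to $x$ \cite[Ch.\ IX]{hardy}, always fail.

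The papers \cite{drmota-gerhold,os-asymptotics,os-roots} apply the saddle point method for each large $N$. We sum over $N$ first, which by Euler's identity replaces $1/(q;q)_N$ with $1/(w;q)_\infty$. The expansion of this function at $q=\zeta$ is divergent, and its coefficients blow up as $w\to 1$. For $k=1$, Arabi Ardehali and Rosengren \cite[Cor.\ 2]{ardehali-rosengren} used a factorization of $(w;q)_\infty$ into gamma functions to show that the non-uniformity is carried by a single gamma factor. We use this splitting, at the level of formal series. The residue at $q=\zeta$ then becomes a convolution with the Borel transform of Stirling's series, which is known explicitly in terms of Lambert's function (see e.g.\ \cite{sauzin}).

The resulting integral formula for $G$ is derived in \S\ref{sec:formula}. We deduce the convergence statements in \S\ref{sec:convergence} and the divergence statement in \S\ref{sec:divergence}. All this is done for a more general class of residues, which is specialized in \S\ref{sec:applications} to Rademacher's coefficients and to Sylvester waves. Classical material is collected in two appendices. The proofs use neither the modularity of the eta function nor the asymptotic results quoted above.

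\section{An integral formula for the generating function}\label{sec:formula}

Fix $h$, $k$ and a function $g$ that is holomorphic near $\zeta$ and not identically zero. Constants may depend on these data. Let
$$a(N)=\Res_{q=\zeta}\frac{g(q)}{(q;q)_N},\qquad N\geq 0.$$
We substitute $q=\zeta e^{-\beta/k^2}$ and write $\phi(\beta)=-k^{-2}q\,g(q)$, so that $a(N)$ is the residue of $\phi(\beta)/(q;q)_N$ at $\beta=0$. With $\Lambda_0=\pi^2/6$, define
\begin{equation}\label{a-infinity}
a(\infty)=\frac{\omega_{hk}}{\sqrt{2\pi k}}\sum_{r=0}^\infty\frac{\phi_r\,\Lambda_0^{r+3/2}}{\Gamma(r+\frac 52)},\qquad\text{where}\quad\phi(\beta)e^{-\beta/24k^2}=\sum_{r=0}^\infty\phi_r\beta^r.
\end{equation}
We will study the generating function in the variable $y$ given by $w=e^{-y/k}$, that is,
$$H(y)=\sum_{N=0}^\infty a(N)e^{-Ny/k}.$$
For $\Re y>0$ we write
$$\Lambda=\Lambda(y)=\Li_2(e^{-y}),\qquad\psi(y)=\frac{\Lambda(y)}y.$$
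Note that $|\Lambda|\leq\Lambda_0$.

Euler's identity
$$\sum_{N=0}^\infty\frac{w^N}{(q;q)_N}=\frac 1{(w;q)_\infty}=\exp\left(\sum_{m=1}^\infty\frac{w^m}{m(1-q^m)}\right)$$
can be read as an identity in $\mathbb C((\beta))[[w]]$. We insert
$$\frac 1{1-q^m}=\sum_{j=0}^{k-1}\zeta^{jm}\,\frac{e^{-jm\beta/k^2}}{1-e^{-m\beta/k}}$$
and apply \eqref{bernoulli-gf}. Since $\sum_j\Li_2(\zeta^jw)=\Li_2(w^k)/k$, this gives
\begin{equation}\label{formal}
\sum_{N=0}^\infty\frac{w^N}{(q;q)_N}=\exp\left(\frac{\Li_2(w^k)}\beta+\sum_{r=0}^\infty u_r\beta^r\right),
\end{equation}
where
\begin{equation}\label{u-polylog}
u_r=\frac{(-1)^{r+1}}{(r+1)!\,k^r}\sum_{j=0}^{k-1}B_{r+1}\Big(\frac jk\Big)\Li_{1-r}(\zeta^jw).
\end{equation}
Expansions of this kind at roots of unity are well known, see e.g.\ \cite{garoufalidis-zagier}. By \eqref{polylog-parfrac},
\begin{equation}\label{u-modes}
u_r=\frac{(-1)^{r+1}}{r(r+1)}\sum_{\nu\in\mathbb Z}\frac{B_{r+1}(\alpha_\nu)}{(y+2\pi\ti\nu)^r},\qquad r\geq 2,
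\end{equation}
where $\alpha_\nu=j/k$ is determined by $0\leq j<k$ and $jh\equiv-\nu\pmod k$.

Write $\phi(\beta)\exp(\sum_r u_r\beta^r)=\sum_r v_r\beta^r$. Each $v_r$ is holomorphic for $|w|<1$. Multiplying \eqref{formal} by $\phi$ and taking the residue gives
\begin{equation}\label{H-series}
H(y)=\sum_{r=0}^\infty\frac{v_r\,\Lambda^{r+1}}{(r+1)!},
\end{equation}
at first as formal power series in $w$. Suppose that $\Re y\geq\varepsilon>\pi/12$. By \eqref{u-modes} and \eqref{bernoulli-bound}, $|u_r|\leq C(r-1)!(2\pi\varepsilon)^{-r}$ for $r\geq 1$. Lemma \ref{gevrey} then gives $|v_r|\leq C'r!(2\pi\varepsilon)^{-r}$. As $\Lambda_0<2\pi\varepsilon$, the right-hand side of \eqref{H-series} converges uniformly for $|w|\leq e^{-\varepsilon/k}$. Hence the series defining $H$ converges for $\Re y>\pi/12$, and \eqref{H-series} holds there.

We now split off the terms with $\nu=0$, which form Stirling's series \eqref{stirling} in the variable $y/\beta$. Put
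$$u_0^\ast=u_0+\frac 12\log y,\qquad u_r^\ast=u_r-\frac{(-1)^{r+1}B_{r+1}}{r(r+1)y^r},\quad r\geq 1.$$
By \eqref{u-polylog} and \eqref{u-modes}, all $u_r^\ast$ extend holomorphically to the strip $|\Im y|<\pi$. In this strip $|y+2\pi\ti\nu|\geq(2|\nu|-1)\pi$, so $|u_r^\ast|\leq C(r-1)!(2\pi^2)^{-r}$ for $r\geq 1$, locally uniformly in $y$. Define $b_r(y)$ by
\begin{equation}\label{b-definition}
\phi(\beta)\exp\left(\sum_{r=0}^\infty u_r^\ast\beta^r\right)=\sum_{r=0}^\infty b_r(y)\beta^r.
\end{equation}
By Lemma \ref{gevrey}, $|b_r(y)|\leq Cr!(2\pi^2)^{-r}$ locally uniformly in the strip. Consequently,
\begin{equation}\label{f-definition}
f(y,T)=\frac 1{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{b_r(y)\,T^{r+1/2}}{\Gamma(r+\frac 32)}=T^{1/2}f_0(y,T),
\end{equation}
where $f_0$ is holomorphic for $|\Im y|<\pi$ and $|T|<2\pi^2$.

The other ingredient is the function $K(\tau)=\tau^{-1/2}K_0(\tau)$ of Appendix \ref{app:stirling}. Here $K_0$ is holomorphic on the star-shaped domain
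$$\Omega=\{|\tau|<2\pi\}\cup\{\Re\tau>0\}.$$

\begin{proposition}\label{integral-formula}
The function $H$ extends holomorphically from $\{\Re y>\pi/12\}$ to its union $\mathcal D$ with the open set
$$U=\{y:\ \Re y>0,\ |\Im y|<\pi,\ \psi(y)\in\Omega\}.$$
For $y\in U$,
\begin{equation}\label{main-identity}
H(y)=\frac 1y\int_0^{\Lambda}f(y,T)\,K\left(\frac{\Lambda-T}y\right)dT.
\end{equation}
The path is straight, and the branches are such that the right-hand side equals
\begin{equation}\label{main-identity-branches}
y^{-1/2}\Lambda\int_0^1\Big(\frac t{1-t}\Big)^{1/2}f_0(y,t\Lambda)\,K_0\big((1-t)\psi(y)\big)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
The expression \eqref{main-identity-branches} is holomorphic on $U$. It is therefore enough to prove that it equals $H(y)$ when $\Re y>\pi/12$ and $|\Im y|<\pi$. By construction,
$$\sum_{r=0}^\infty v_r\beta^r=y^{-1/2}\sum_{p=0}^\infty c_p\Big(\frac\beta y\Big)^p\,\sum_{r=0}^\infty b_r(y)\beta^r,$$
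where $c_p$ are the Stirling coefficients in \eqref{stirling}. Thus \eqref{H-series} becomes
\begin{equation}\label{double-series}
H(y)=y^{-1/2}\sum_{p,r=0}^\infty\frac{c_p\,b_r(y)\,\Lambda^{p+r+1}}{y^p\,(p+r+1)!}.
\end{equation}
This converges absolutely, since $|c_p|\leq Cp!(2\pi)^{-p}$, $|\psi(y)|<2\pi$ and $|\Lambda|<2\pi^2$. On the other hand, we may insert the series \eqref{f-definition} and \eqref{K-series} into \eqref{main-identity-branches} and integrate termwise, using
$$\int_0^1\frac{t^{r+1/2}(1-t)^{p-1/2}}{\Gamma(r+\frac 32)\Gamma(p+\frac 12)}\,dt=\frac 1{(p+r+1)!}.$$
The result is \eqref{double-series}.
\end{proof}

Rademacher's values enter through the following evaluation.

\begin{lemma}\label{at-zero}
We have $b_r(0)=\sqrt k\,\omega_{hk}\,\phi_r$ for all $r$.
\end{lemma}

\begin{proof}
By \eqref{u-polylog},
$$u_0^\ast(0)=\frac 12\log k+\sum_{j=1}^{k-1}\Big(\frac jk-\frac 12\Big)\log(1-\zeta^j).$$
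The real parts in the sum cancel under $j\mapsto k-j$, and $\arg(1-\zeta^j)=\pi(\{hj/k\}-\frac 12)$. Hence $e^{u_0^\ast(0)}=\sqrt k\,\omega_{hk}$.

Next, we use $\Li_0(\zeta^j)+\Li_0(\zeta^{-j})=-1$ for $0<j<k$, and $\Li_0(e^{-y/k})-k/y\to-\frac 12$ as $y\to 0$. Together with \eqref{bernoulli-symmetry}, this gives
$$u_1^\ast(0)=-\frac 1{4k}\sum_{j=0}^{k-1}B_2\Big(\frac jk\Big)=-\frac 1{24k^2}.$$
Finally, let $r\geq 2$. By \eqref{bernoulli-symmetry}, $B_{r+1}(\alpha_{-\nu})=(-1)^{r+1}B_{r+1}(\alpha_\nu)$. The terms with indices $\pm\nu\neq 0$ in \eqref{u-modes} therefore cancel at $y=0$, so $u_r^\ast(0)=0$. It remains to compare \eqref{b-definition} with \eqref{a-infinity}.
\end{proof}

\section{Convergence of the means}\label{sec:convergence}

We first locate some regions inside $\mathcal D$. By \eqref{dilog-expansion},
\begin{equation}\label{psi-expansion}
\psi(y)=\frac{\Lambda_0}y+\log y-1+\frac{E(y)}y,
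\end{equation}
where $E$ is holomorphic for $|y|<2\pi$ and $|E(y)|\leq|y|^2/3$ for $|y|\leq 1$. Let
$$\gamma(t)=\frac{t^2}{\Lambda_0}\left(\log\frac 1{|t|}+2\right),\qquad\gamma(0)=0.$$

\begin{lemma}\label{regions}
\begin{enumerate}
\item[(i)] The sector $|\arg y|\leq\pi/3$, $y\neq 0$, is contained in $\mathcal D$. On its part with $|y|\leq\pi/12$ we have $\Re\psi(y)>0$.
\item[(ii)] There is $t_0\in(0,1/10)$ such that, for $0<|t|\leq t_0$, we have $\gamma(t)\leq|t|/2$, and $\Re\psi(y)>0$ whenever $\Im y=t$ and $\gamma(t)\leq\Re y\leq|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|y|>\pi/12$, then $|\psi(y)|<2\pi$. This settles (i) for such $y$. If $|y|\leq\pi/12$ and $|\arg y|\leq\pi/3$, then
$$|\Lambda-\Lambda_0|\leq|y|\sqrt{\Big(1+\log\frac 1{|y|}\Big)^2+\frac{\pi^2}9}+\frac{|y|^2}3.$$
The right-hand side increases with $|y|$, and at $|y|=\pi/12$ it is less than $0.7<\Lambda_0/2$. Hence $|\arg\Lambda|<\pi/6$ and $|\arg\psi(y)|<\pi/2$.

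For (ii), note that $u/(u^2+t^2)$ increases on $0\leq u\leq|t|$. By \eqref{psi-expansion},
$$\Re\psi(y)\geq\frac{\Lambda_0\gamma(t)}{\gamma(t)^2+t^2}+\log|t|-1-\mathcal O(|t|),$$
and the right-hand side tends to $1$ as $t\to 0$.
\end{proof}

The next estimate is uniform up to the boundary curve $\Re\psi=0$. This is what allows us to include the critical variance.

\begin{lemma}\label{pole}
As $y\to 0$ subject to $\Re y>0$ and $\Re\psi(y)>0$,
$$H(y)=\frac{k\,a(\infty)}y+\mathcal O\left(\log\frac 1{|y|}\right).$$
\end{lemma}

\begin{proof}
By Appendix \ref{app:stirling}, $K=1+P'$, where $P(0)=0$ and $|P(\tau)|\leq C\log(2+|\tau|)$ for $\Re\tau>0$. Since $f(y,0)=0$, integration by parts in \eqref{main-identity} gives
$$H(y)=\frac 1y\int_0^\Lambda f(y,T)\,dT+\int_0^\Lambda\frac{\partial f}{\partial T}(y,T)\,P\left(\frac{\Lambda-T}y\right)dT.$$
The last term is $\mathcal O(\log(1/|y|))$, because $\partial f/\partial T=\mathcal O(|T|^{-1/2})$. The first integral equals
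$$\frac 1{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{b_r(y)\,\Lambda^{r+3/2}}{\Gamma(r+\frac 52)}.$$
This is a holomorphic function of the pair $(y,\Lambda)$ near $(0,\Lambda_0)$. By Lemma \ref{at-zero}, its value at that point is $k\,a(\infty)$. Since $\Lambda-\Lambda_0=\mathcal O(|y|\log(1/|y|))$, the result follows.
\end{proof}

From now on, $M(x,\sigma)$ denotes the mean \eqref{mean} with $a(N)$ in place of $C_{hk\ell}(N)$. Put
$$X=\frac xk,\qquad S=\frac{\sigma^2}{k^2},\qquad\mu(X,S)=M(x,\sigma).$$
Termwise evaluation of Gaussian integrals shows that
\begin{equation}\label{mean-integral}
\mu(X,S)=\frac 1{2\pi\ti k}\int_{1-\ti\infty}^{1+\ti\infty}H(y)\,e^{Xy+Sy^2/2}\,dy.
\end{equation}

For large $X$, we move the line of integration to the following contour $\mathcal C_X$. For $|t|\leq t_0$, it consists of the points
$$y=\max\big(\gamma(t),1/X\big)+\ti t.$$
From the two ends of this arc, it runs horizontally to the rays $\arg y=\pm\pi/3$, follows these rays up to $\Re y=1$, and then continues vertically. By Lemma \ref{regions}, the closed region between $\mathcal C_X$ and the line $\Re y=1$ lies in $\mathcal D$. Since $H$ is bounded on that line, Lemmas \ref{regions} and \ref{pole} give
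\begin{equation}\label{H-on-contour}
H(y)-\frac{k\,a(\infty)}y=\mathcal O(\log X),\qquad H(y)=\mathcal O(X),\qquad y\in\mathcal C_X.
\end{equation}

\begin{lemma}\label{exponent}
Fix $\theta\in[0.96,1]$. Uniformly for $\theta X\log X/\Lambda_0\leq S\leq X^2$, as $X\to\infty$,
$$\int_{\mathcal C_X}\big|e^{Xy+Sy^2/2}\big|\,|dy|=\begin{cases}\mathcal O(X^{-1/2}),&\theta=1,\\ \mathcal O\big(\exp(CX^{1-\theta})\big),&\theta<1.\end{cases}$$
\end{lemma}

\begin{proof}
Write $t=\Im y$ and $F=\Re(Xy+Sy^2/2)$. Where $\Re y=1/X$, we have $|t|\leq X^{-1/2}$ and $F\leq 2$. Where $\Re y=\gamma(t)$ and $|t|\leq t_0$, we have
$$F\leq\frac{Xt^2}{\Lambda_0}\left(\log\frac 1{|t|}+2-\frac\theta 2\Big(1-\frac{\gamma(t)^2}{t^2}\Big)\log X\right).$$
If $|t|\leq X^{-1/4}$, then $\gamma(t)^2t^{-2}\log X=o(1)$. With $z=X^{\theta/2}t$, we obtain in both cases
$$F\leq 2+\frac{X^{1-\theta}}{\Lambda_0}\,z^2\big(3-\log|z|\big),\qquad|t|\leq X^{-1/4}.$$
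This part of the contour therefore satisfies the stated bound.

If $X^{-1/4}\leq|t|\leq t_0$, the large bracket above is at most $(\frac 14-\frac{3\theta}8)\log X+2$, which is less than $-\frac 1{10}\log X$ for large $X$. On the rest of the contour, $|t|\geq t_0$ and $\Re y\leq\min(1,|t|/\sqrt 3)$, so $F\leq X-St^2/3$. Hence $F\leq-cXt^2\log X$ for $|t|\geq X^{-1/4}$, and this part contributes $\mathcal O(e^{-\sqrt X})$.
\end{proof}

\begin{proposition}\label{convergence}
Parts \textup{(a)} and \textup{(c)} of Theorem \ref{main} hold with $a(N)$ and $a(\infty)$ in place of $C_{hk\ell}(N)$ and $C_{hk\ell}(\infty)$.
\end{proposition}

\begin{proof}
The condition \eqref{range} implies $X\log X/\Lambda_0\leq S\leq X^2$. Subtract $k\,a(\infty)/y$ from $H(y)$ in \eqref{mean-integral} and move the contour to $\mathcal C_X$. By \eqref{H-on-contour} and Lemma \ref{exponent} with $\theta=1$, the resulting integral is $\mathcal O(X^{-1/2}\log X)$. The subtracted term contributes
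$$\frac{a(\infty)}{2\pi\ti}\int_{1-\ti\infty}^{1+\ti\infty}e^{Xy+Sy^2/2}\,\frac{dy}y=\frac{a(\infty)}{\sqrt{2\pi}}\int_{-\infty}^{x/\sigma}e^{-t^2/2}\,dt=a(\infty)+\mathcal O\big(e^{-x^2/2\sigma^2}\big).$$
By the upper bound in \eqref{range}, the error is $\mathcal O(x^{-1/2})$. This proves (a).

By Lemma \ref{regions}(i), $H$ is holomorphic near the positive axis, so $H(-k\log w)$ continues the generating function along $0<w<1$. As $1-w\sim y/k$, part (c) follows from Lemma \ref{pole}.
\end{proof}

\section{Divergence below the threshold}\label{sec:divergence}

To prove that the variance cannot be reduced, we need the oscillating terms that were absorbed in the error in Lemma \ref{pole}. Let $d$ be the order of vanishing of $\phi$ at $0$. By \eqref{b-definition}, $b_r=0$ identically for $r<d$, and $b_d(0)\neq 0$. For small $\delta>0$, put
$$\Sigma=\Big\{y:\ 0<|y|<\delta,\ \Big|\arg y-\frac\pi 2\Big|<\frac\pi{18}\Big\}.$$
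We continue $\psi$ and $\Lambda=y\psi$ to $\Sigma$ by \eqref{psi-expansion}. For $y\in\Sigma$, the inequality $\Re\psi(y)>0$ forces $\Re y>0$.

\begin{lemma}\label{decomposition}
If $\delta$ is small enough, there are holomorphic functions $A_0,A_1,\dots$ on $\Sigma$ such that
\begin{equation}\label{modes}
H(y)=\sum_{j=0}^\infty A_j(y)\,e^{-j\psi(y)},\qquad y\in\Sigma,\quad\Re\psi(y)>0.
\end{equation}
They satisfy $A_0(y)=\mathcal O(1/|y|)$ and $\sum_{j\geq 1}\sup_\Sigma|A_j|<\infty$. For each $j\geq 1$, the quotient $A_j(y)/y^{d+1/2}$ has a finite non-zero limit as $y\to 0$ in $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\Re\psi(y)>0$. We also have $\Re(\ti/y)>0$. Hence $\tau=(\Lambda-T)/y$ has positive real part for all $T\neq\Lambda$ in the parallelogram with vertices $0$, $-\ti$, $\Lambda-\ti$, $\Lambda$. This parallelogram lies in $\Re T\geq 0$, $|T|<3$. We may therefore replace the path in \eqref{main-identity} by the three sides $0\to-\ti\to\Lambda-\ti\to\Lambda$.

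On the last two sides, $\pi/6\leq\arg(\Lambda-T)\leq\pi/2$ when $\delta$ is small, since $\arg(\Lambda_0+\ti)>\pi/6$. Thus $|\arg\tau|\leq 7\pi/18$ for every $y\in\Sigma$. By \eqref{K-bound}, these two sides contribute a function that is holomorphic on $\Sigma$ and $\mathcal O(1/|y|)$.

On the first side we insert \eqref{K-modes}. There, for every $y\in\Sigma$, $|\tau|$ is large and $|\arg\tau|\leq 3\pi/4$. The term $1+\xi_+'(\tau)$ is then holomorphic and bounded, so its contribution is again holomorphic on $\Sigma$ and $\mathcal O(1/|y|)$. Let $A_0$ be the sum of the contributions found so far. The remaining terms give \eqref{modes}, with
$$A_j(y)=\frac{j^je^{-j}}{j!}\,\frac 1y\int_0^{-\ti}f(y,T)\,e^{jT/y}\,dT,\qquad j\geq 1.$$
On this path $\Re(T/y)\leq-|T|/(2|y|)$ and $f=\mathcal O(|T|^{1/2})$. As $j^je^{-j}\leq j!$, it follows that $|A_j|\leq Cj^{-3/2}$. Finally,
$$f(y,T)=\frac{b_d(y)\,T^{d+1/2}}{\sqrt{2\pi}\,\Gamma(d+\frac 32)}+\mathcal O(|T|^{d+3/2}),$$
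and the last assertion follows from Watson's lemma.
\end{proof}

\begin{proposition}\label{divergence}
Part \textup{(b)} of Theorem \ref{main} holds with $a(N)$ in place of $C_{hk\ell}(N)$.
\end{proposition}

\begin{proof}
Assume that $M(x,\sigma(x))$ is bounded for large $x$. We first extend this bound to a two-dimensional region. We then contradict it by testing against a function that isolates one term of \eqref{modes}.

Let $S_0(X)=\sigma(kX)^2/k^2$ for $X\geq X_0$, with $X_0$ large. Choose $\theta\in[0.96,1)$ with $\theta>\kappa\Lambda_0/k$. Then $S_0(X)\leq\theta X\log X/\Lambda_0$ for large $X$. By \eqref{mean-integral}, $\mu$ solves the heat equation $\partial_S\mu=\frac 12\partial_X^2\mu$. Moreover, $\mu\to 0$ as $X\to-\infty$, locally uniformly in $S>0$. Consider the region
$$S\geq S_0(X_0),\qquad X\leq S_0^{-1}(S).$$
Its parabolic boundary consists of the graph of $S_0$ and a half-line, and $\mu$ is bounded on both. By the maximum principle, applied to the real and imaginary parts, $\mu$ is bounded in the whole region. In particular, there is a constant $C_0$ such that, for all large $X$,
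\begin{equation}\label{assumed-bound}
|\mu(X-u,S)|\leq C_0,\qquad u\geq 0,\quad S=\frac{\theta X\log X}{\Lambda_0}.
\end{equation}
We keep this value of $S$ for the rest of the proof.

Fix a positive integer $J$, on which constants may now depend. Define $\lambda$, $m$ and $\eta>0$ by
$$\lambda=X^{-4/5},\qquad m=X^{1/10},\qquad\frac{J\Lambda_0}{\eta^2}=X-\frac m\lambda=X-X^{9/10},$$
so that $\eta\asymp X^{-1/2}$. By \eqref{assumed-bound}, the integral
$$I=\frac{\lambda^m}{\Gamma(m)}\int_0^\infty u^{m-1}e^{-\lambda u+\ti\eta u}\,\mu(X-u,S)\,du$$
satisfies $|I|\leq C_0$. Inserting \eqref{mean-integral}, integrating in $u$ and moving the contour gives
\begin{equation}\label{I-contour}
I=\frac 1{2\pi\ti k}\int_{\mathcal C_X}H(y)\,e^{Xy+Sy^2/2}\,(1+v)^{-m}\,dy,\qquad y=\ti\eta+\lambda v.
\end{equation}

Let $\mathcal B$ be the box $|\Re v|\leq 1/2$, $|\Im v|\leq 1$. For large $X$ it corresponds to a subset of $\Sigma$. The contour crosses $\mathcal B$ from bottom to top in a single arc, on which
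\begin{equation}\label{arc}
0<\Re v=\mathcal O(X^{-1/5}\log X).
\end{equation}
On the rest of the contour, $|1+v|\geq\sqrt 2$. By \eqref{H-on-contour} and Lemma \ref{exponent}, and since $1-\theta<1/10$, that part contributes $\mathcal O(e^{-m/4})$.

Put $\rho=\Lambda_0\lambda/\eta^2$. Then $\rho\sim X^{1/5}/J$ and $\lambda X=J\rho+m$. The quantities $\lambda^2/\eta^3$, $\lambda/\eta$ and $S\eta\lambda$ all tend to zero. By \eqref{psi-expansion}, we therefore have, uniformly on $\mathcal B$,
\begin{align*}
\psi(y)&=\psi(\ti\eta)+\rho v+o(1),\\
Xy+\frac{Sy^2}2&=\ti X\eta-\frac{S\eta^2}2+(J\rho+m)v+o(1).
\end{align*}
Also, $\Re\psi(\ti\eta)=-\frac 12\log X+\mathcal O(1)$ and $S\eta^2=\theta J\log X+o(1)$. It follows that, for $0\leq j\leq J+1$,
\begin{equation}\label{local}
e^{Xy+Sy^2/2-j\psi(y)}(1+v)^{-m}=Q_j\,e^{(J-j)\rho v}\,W(v)\,\big(1+o(1)\big),
\end{equation}
where $W(v)=e^{mv}(1+v)^{-m}$ and $Q_j$ is independent of $v$, with $|Q_j|\asymp X^{(j-\theta J)/2}$.

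By Lemma \ref{regions}(ii), $\Re\psi>0$ on the arc and on the part of $\mathcal B$ to its right. We insert \eqref{modes} into the integral over the arc and distinguish three cases.

\emph{The terms $j<J$.} These are holomorphic on $\mathcal B$. We deform the arc, keeping its endpoints, to the path along the boundary of $\mathcal B$ that passes to the left. On its horizontal parts, $|1+v|^2\geq 5/4$, and \eqref{arc} shows that $|e^{((J-j)\rho+m)v}|\leq X^{\mathcal O(1)}$. On the left edge, $|e^{(J-j)\rho v}W(v)|\leq 2^me^{-\rho/2}$. By \eqref{local}, these terms contribute $\mathcal O(e^{-cm})$ for some $c>0$.

\emph{The terms $j>J$.} Where $\Re\psi>0$, their sum is holomorphic and bounded by $C|e^{-(J+1)\psi}|$. By \eqref{local}, the integrand is then at most
$$X^{\mathcal O(1)}e^{-(\rho-m)\Re v}\,|1+v|^{-m}.$$
We deform the arc to the path along the boundary of $\mathcal B$ that passes to the right. On its horizontal parts $|1+v|\geq\sqrt 2$, and on the right edge $\Re v=1/2$. The contribution is again $\mathcal O(e^{-cm})$.

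\emph{The term $j=J$.} We deform the arc to the segment $[-\ti,\ti]$. By \eqref{arc}, $W=\mathcal O(2^{-m/2})$ on the two horizontal connecting segments, so these contribute $\mathcal O(e^{-cm})$. Substituting $t=t'/\sqrt m$ and using dominated convergence, we find that
$$\int_{-1}^1W(\ti t)\,dt\sim\int_{-1}^1|W(\ti t)|\,dt\sim\sqrt{\frac{2\pi}m}.$$
By Lemma \ref{decomposition}, $A_J(y)=A_J(\ti\eta)(1+o(1))$ on $\mathcal B$, and $|A_J(\ti\eta)|\asymp\eta^{d+1/2}$.

Collecting these estimates, we conclude that
$$|I|\asymp\eta^{d+1/2}\,\lambda\,m^{-1/2}\,|Q_J|\asymp X^{\frac{(1-\theta)J-d}2-\frac{11}{10}}.$$
If $J$ is large enough, the exponent is positive. This contradicts $|I|\leq C_0$.
\end{proof}

\section{Applications}\label{sec:applications}

We first take $g(q)=-q^{-n-1}$ with $n\in\mathbb Z$. Then $\phi(\beta)=k^{-2}\zeta^{-n}e^{n\beta/k^2}$, so
$$\phi_r=\frac{\zeta^{-n}}{k^2\,r!}\left(\frac{n-1/24}{k^2}\right)^r.$$
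Since $\Lambda_0^{3/2}/\sqrt{2\pi}=\pi^{5/2}/(12\sqrt 3)$, comparison of \eqref{a-infinity} with \eqref{rademacher-term} shows that
\begin{equation}\label{monomial}
a(\infty)=R_{hk}(n)\qquad\text{for}\quad g(q)=-q^{-n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g(q)=(q-\zeta)^{\ell-1}$. By \eqref{partial-fractions}, $a(N)=C_{hk\ell}(N)$. The number $a(\infty)$ depends linearly on $g$. Expanding $g$ by the binomial theorem and applying \eqref{monomial} gives precisely \eqref{rademacher-value}. The theorem now follows from Propositions \ref{convergence} and \ref{divergence}.
\end{proof}

We turn to Sylvester's decomposition $p_N(n)=\sum_{k=1}^NW_k(N,n)$ for $n\geq 0$ (see e.g.\ \cite{os-waves}). The $k$-th wave is
$$W_k(N,n)=-\sum_h\Res_{q=e^{2\pi\ti h/k}}\frac{q^{-n-1}}{(q;q)_N},$$
where the sum is over $0\leq h<k$ coprime to $k$. Summing \eqref{monomial} over $h$ and using Proposition \ref{convergence} gives the following result.

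\begin{corollary}\label{waves}
Fix $k\geq 1$ and $n\in\mathbb Z$. As $x\to\infty$, uniformly in the range \eqref{range},
$$\frac 1{\sigma\sqrt{2\pi}}\sum_{N=1}^\infty W_k(N,n)\,e^{-(N-x)^2/2\sigma^2}=\sum_hR_{hk}(n)+\mathcal O\left(\frac{\log x}{\sqrt x}\right).$$
Moreover, $(1-w)\sum_{N\geq 1}W_k(N,n)w^N$ continues analytically along $0\leq w<1$ and tends to $\sum_hR_{hk}(n)$ as $w\to 1^-$.
\end{corollary}

Szekeres \cite[p.\ 108]{szekeres} observed that, for small $n$, the waves $W_k(n,n)$ resemble the terms of the Hardy--Ramanujan--Rademacher series. He speculated that the agreement would improve as $n$ grows. O'Sullivan \cite{os-waves,os-roots} showed that it does not, because the waves eventually oscillate with exponentially growing amplitude. Corollary \ref{waves} shows that there is nevertheless an exact term-by-term correspondence: the $k$-th term of the series is the averaged limit in $N$ of the $k$-th wave.

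Although \eqref{mean} is an infinite sum, finitely many terms suffice. Indeed, $a(N)=\mathcal O(e^{N/3})$ by the convergence of $H(y)$ for $\Re y>\pi/12$. In the range \eqref{range}, the terms with $N>x+2\sigma^2$ therefore contribute $\mathcal O(e^{-\sigma^2})$. At the critical variance, \eqref{main-limit} thus recovers $C_{hk\ell}(\infty)$ from a positive average of the first $\mathcal O(x\log x)$ coefficients.

We conclude with an informal explanation of the threshold, which is not used in the proofs. The kernel $K$ is singular on $2\pi\ti\mathbb Z$, so \eqref{main-identity} suggests that $H$ is singular where $\psi(y)$ is a non-zero multiple of $2\pi\ti$. One such point is $y=-\log w_0$, and it accounts for the growth found in \cite{drmota-gerhold,os-roots}. The others accumulate at $0$ along a curve on which $\Re y\sim\Lambda_0^{-1}t^2\log(1/|t|)$, where $t=\Im y$. Averaging multiplies an exponential $e^{Xy}$ by $e^{Sy^2/2}$. The worst points have $|t|\approx X^{-1/2}$, and for these the two factors balance when $S\approx X\log X/\Lambda_0$. The threshold thus comes from the accumulation of dilogarithm zeros at $w=1$, and not from the dominant zero $w_0$.

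\appendix

\section{Bernoulli polynomials and polylogarithms}

The facts in this appendix are classical, see \cite[\S\S 1.11, 1.13]{erdelyi}. The Bernoulli polynomials satisfy
\begin{equation}\label{bernoulli-gf}
\frac{e^{-\alpha t}}{1-e^{-t}}=\sum_{r=0}^\infty\frac{(-1)^rB_r(\alpha)}{r!}\,t^{r-1},
\end{equation}
and we write $B_r=B_r(0)$. For $r\geq 2$,
\begin{equation}\label{bernoulli-symmetry}
B_r(1-\alpha)=(-1)^rB_r(\alpha),\qquad B_r(1)=B_r(0),\qquad\sum_{j=0}^{k-1}B_r\Big(\frac jk\Big)=k^{1-r}B_r.
\end{equation}
Their Fourier series give the bound
\begin{equation}\label{bernoulli-bound}
|B_r(\alpha)|\leq\frac{4\,r!}{(2\pi)^r},\qquad 0\leq\alpha\leq 1,\quad r\geq 2.
\end{equation}

The polylogarithms $\Li_r(w)=\sum_{m\geq 1}w^m/m^r$ include $\Li_1(w)=-\log(1-w)$ and $\Li_0(w)=w/(1-w)$. For lower indices,
\begin{equation}\label{polylog-parfrac}
\Li_{1-r}(e^{-z})=(r-1)!\sum_{\nu\in\mathbb Z}\frac 1{(z+2\pi\ti\nu)^r},\qquad r\geq 2.
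\end{equation}
For $\Re y>0$ and $|y|<2\pi$,
\begin{equation}\label{dilog-expansion}
\Li_2(e^{-y})=\frac{\pi^2}6+y\log y-y+E(y),\qquad E(y)=\sum_{r=1}^\infty\frac{B_r\,y^{r+1}}{r\,(r+1)!}.
\end{equation}
Since $B_1=-1/2$, it follows from \eqref{bernoulli-bound} that $|E(y)|\leq|y|^2/3$ for $|y|\leq 1$.

\section{The Borel transform of Stirling's series}\label{app:stirling}

We need the following standard estimate for formal power series.

\begin{lemma}\label{gevrey}
Let $\phi$ be a convergent power series, and suppose that $|u_r|\leq C(r-1)!\,R^{-r}$ for $r\geq 1$. Then the coefficient of $\beta^r$ in $\phi(\beta)\exp(\sum_{p\geq 1}u_p\beta^p)$ has modulus at most $C'r!\,R^{-r}$, where $C'$ depends only on $C$, $R$ and $\phi$.
\end{lemma}

\begin{proof}
The coefficients $e_r$ of the exponential satisfy $re_r=\sum_{p=1}^rp\,u_pe_{r-p}$. Put $V_r=|e_r|R^r/r!$. Since $\sum_{p=0}^r\binom rp^{-1}\leq 3$, we obtain $V_r\leq(3C/r)\max_{p<r}V_p$. Hence $V_r$ is bounded in terms of $C$. The coefficients of $\phi$ are also $\mathcal O(r!\,R^{-r})$, and the same binomial inequality bounds the product.
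\end{proof}

Stirling's series reads
\begin{equation}\label{stirling}
\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-1/2}e^{-z}}\sim\exp\left(\sum_{r=1}^\infty\frac{(-1)^{r+1}B_{r+1}}{r(r+1)z^r}\right)=\sum_{p=0}^\infty\frac{c_p}{z^p},\qquad z\to+\infty.
\end{equation}
By \eqref{bernoulli-bound} and Lemma \ref{gevrey}, $|c_p|\leq Cp!(2\pi)^{-p}$. The description of the Borel transform that follows is known, see \cite{sauzin}. We include a derivation of the bounds that we use.

For $\tau>0$, let $\xi_-(\tau)<0<\xi_+(\tau)$ be the real solutions of $e^\xi-\xi-1=\tau$, and put $K=\xi_+'-\xi_-'$. The substitution $t=ze^\xi$ in Euler's integral for $\Gamma(z)$ shows that the left-hand side of \eqref{stirling} equals
$$\sqrt{\frac z{2\pi}}\int_0^\infty e^{-z\tau}K(\tau)\,d\tau.$$
For small $\tau$, the numbers $\xi_\pm(\tau)$ are the values at $\pm\sqrt\tau$ of one holomorphic function that vanishes at $0$. Hence $K_0(\tau)=\tau^{1/2}K(\tau)$ is holomorphic near $0$, and Watson's lemma identifies its Taylor series as
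\begin{equation}\label{K-series}
K_0(\tau)=\sqrt{2\pi}\sum_{p=0}^\infty\frac{c_p\,\tau^p}{\Gamma(p+\frac 12)}.
\end{equation}
By the bound on $c_p$, this converges for $|\tau|<2\pi$.

Next, we continue $\xi_\pm$ to $\Re\tau>0$. The tree function $\mathcal T(z)=\sum_{j\geq 1}j^{j-1}z^j/j!$ satisfies $\mathcal Te^{-\mathcal T}=z$ and $|\mathcal T(z)|\leq 1$ for $|z|\leq 1/e$ \cite{corless}. It follows that
$$\xi_-(\tau)=-1-\tau+\mathcal T(e^{-1-\tau}),$$
which is holomorphic for $\Re\tau>0$.

The function $\xi_+(\tau)$ is a fixed point of $\xi\mapsto\log(1+\tau+\xi)$. For $\Re\tau>0$, this map takes the half-plane $\Re\xi\geq 0$ into itself, with Lipschitz constant at most $1/(1+\Re\tau)$. It therefore has a unique fixed point there, which is holomorphic in $\tau$. The fixed point equation gives $|\Im\xi_+|<\pi/2$ and $e^{\Re\xi_+}\leq 3+|\tau|+\Re\xi_+$, so $|\xi_+|\leq C\log(2+|\tau|)$.

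For large $|\tau|$ with $|\arg\tau|\leq 3\pi/4$, the same map is a contraction of the disc $|\xi-\log\tau|\leq 1$. Thus $\xi_+$ extends holomorphically to that region, where
$$\xi_+'(\tau)=\frac 1{\tau+\xi_+(\tau)}=\mathcal O(1/|\tau|).$$

We conclude that $K_0$ is holomorphic on $\Omega$, and that
\begin{equation}\label{K-modes}
K(\tau)=1+\xi_+'(\tau)+\sum_{j=1}^\infty\frac{j^je^{-j}}{j!}\,e^{-j\tau},\qquad\Re\tau>0.
\end{equation}
Together with \eqref{K-series}, this gives, for each $\varepsilon>0$,
\begin{equation}\label{K-bound}
K(\tau)=\mathcal O\big(1+|\tau|^{-1/2}\big),\qquad|\arg\tau|\leq\frac\pi 2-\varepsilon.
\end{equation}
Finally, the function
$$P(\tau)=\xi_+(\tau)-\xi_-(\tau)-\tau=\xi_+(\tau)+1-\mathcal T(e^{-1-\tau})$$
satisfies $P'=K-1$ and $|P(\tau)|\leq C\log(2+|\tau|)$ for $\Re\tau>0$, and it tends to $0$ as $\tau\to 0$.

\end{document}
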